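# Parity of 2-factors: regular graphs of degree at least seven and the sharp logarithmic threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple unless called multigraphs. A graph or digraph is *pseudo 2-factor isomorphic* if it has a (directed) 2-factor and the number of cycles has the same parity in all of them. This class contains the strongly pseudo 2-factor isomorphic, the 2-factor isomorphic and the 2-factor hamiltonian graphs. Logarithms are to base 2.

### Previous results

Abreu, Labbate and Sheehan [3], extending [1, 2], proved the following.

* No $k$-regular graph with $k\ge 8$ **even** is pseudo 2-factor isomorphic.
* A pseudo 2-factor isomorphic graph on $n$ vertices has minimum degree at most $2\lfloor\log n\rfloor+3$.
* A pseudo 2-factor isomorphic digraph on $n$ vertices has minimum out-degree at most $\lfloor\log n\rfloor+1$.

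They asked whether examples of odd degree $k\ge5$ exist, singling out $k=5$ and $k=7$. The survey [8] gives these same bounds and lists the question as open. It also lists as open the question from [1] of whether 2-factor isomorphic regular graphs can have arbitrarily large degree. Odd $k\ge19$ can in fact be excluded using the local lemma criterion of Alon and Linial [4], but that criterion does not reach small degrees.

The logarithmic bounds come from Thomassen's theorem [13] that minimum out-degree $\lfloor\log n\rfloor+1$ forces an even directed cycle. Thomassen also showed that $\lfloor\frac12\log n\rfloor$ does not suffice. To my knowledge this factor of two has remained open; see [4, 7, 11].

### New results

**Theorem 1.** For every $k\ge7$, every $k$-regular graph with a 2-factor has one 2-factor with an odd number of cycles and another with an even number of cycles.

No connectivity is assumed. This answers the odd-degree question of [3] for all $k\ne5$, and the question of [1] in the negative. The degrees 5 and 6 are not settled here.

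**Theorem 2.** Let $n\ge2$ be the number of vertices and let $L=\log n$.

1. A digraph with no even directed cycle has minimum out-degree at most $\frac12L+\sqrt L+128$.
2. A pseudo 2-factor isomorphic digraph has minimum out-degree at most $\frac12L+\sqrt L+129$.
3. A pseudo 2-factor isomorphic graph has minimum degree at most $\frac12L+\sqrt L+O(\log L)$.

**Theorem 3.** For every $d\ge1$ there is a pseudo 2-factor isomorphic bipartite graph with minimum degree at least $d$ and at most $6\cdot4^d$ vertices. There is also a pseudo 2-factor isomorphic oriented graph with all in- and out-degrees at least $d$ and at most $9\cdot 4^d$ vertices.

Theorem 3 and Thomassen's construction show that the constant $\frac12$ is best possible in all three parts of Theorem 2. Thus the bounds of [3] improve by a factor of four for graphs and two for digraphs. The out-degree threshold for an even directed cycle is $(\frac12+o(1))\log n$.

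## 2. Tools from matching theory

### Signs

We call the two colour classes of a bipartite graph its *rows* and *columns*. Once these are ordered, each perfect matching $M$ has a permutation sign $\operatorname{sgn}M$. A *Pfaffian signing* is a map $s:E\to\{\pm1\}$ such that
$$\operatorname{sgn}M\prod_{e\in M}s(e)$$
is independent of $M$. A bipartite graph with a perfect matching is *Pfaffian* if it has such a signing, and *det-extremal* if $s\equiv1$ is one.

A subgraph is *central* if deleting its vertices leaves a graph with a perfect matching. Central subgraphs inherit Pfaffian signings. In particular, the product of the signs on a central cycle of length $2\ell$ is $(-1)^{\ell-1}$.

For a digraph $D$, possibly with loops, let $B(D)$ have a row $v^+$ and a column $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc $uv$. Its perfect matchings are the directed 2-factors of $D$. A factor with $c$ cycles has sign $(-1)^{|V(D)|-c}$. Hence $D$ is pseudo 2-factor isomorphic exactly when $B(D)$ is det-extremal.

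### Blocks, shores and braces

The facts in this subsection are standard; see [9]. A connected graph is *matching covered* if every edge lies in a perfect matching.

Suppose a bipartite graph has a perfect matching. Take a minimal nonempty set $X$ of rows with $|N(X)|=|X|$. We call the subgraph induced by $X\cup N(X)$ a *closed block*. It is central, its rows keep all their neighbours, and it is matching covered by Hall's theorem.

Now let $B$ be bipartite and matching covered. A *shore* is a vertex set $Y$ whose two colour classes differ in size by one, such that all neighbours of the smaller class lie in $Y$. These are the sides of the tight cuts: every perfect matching has exactly one edge leaving $Y$. The complement of a shore is a shore. Singletons and their complements are the *trivial* shores.

To *contract* a shore, we replace it by one vertex of its majority colour and merge parallel edges. The result is matching covered, and its shores lift to shores of $B$.

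A Pfaffian signing of $B$ gives a Pfaffian signing of the contraction that is unchanged on edges avoiding the new vertex. To see this, fix for each edge at the new vertex an original edge $wx$ with $w\in Y$, and a perfect matching of $Y-w$. Extending a matching by these choices changes its sign by a factor that depends only on that edge. We absorb this factor into the sign of the edge.

A *brace* is a matching covered bipartite graph with at least four vertices and no nontrivial shore. Any two disjoint edges of a brace extend to a perfect matching, so all its 4-cycles are central. A brace is either $C_4$ or 3-connected.

Suppose $G_1,G_2,G_3$ intersect pairwise in the same 4-cycle $C$, each has a vertex outside $C$, and $C$ is central in their union. A *trisum* of them is their union with some, possibly none, of the edges of $C$ deleted. The *Heawood graph* is the incidence graph of the Fano plane.

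**Structure theorem** (Robertson, Seymour and Thomas [10, 6.8]; McCuaig [6]). *A brace is Pfaffian if and only if it is the Heawood graph or can be obtained from planar braces by repeated trisums.*

The bound $|E|\le2|V|-4$ holds for planar braces and for the Heawood graph, and trisums preserve it. So, as noted in [10],
$$\text{a Pfaffian brace with $p$ rows has at most $4p-4$ edges.}\tag{1}$$

**Lemma 4.** Let $H$ be a Pfaffian brace other than $C_4$ and the Heawood graph. For every vertex $z$ and edge $e$, some 4-cycle of $H$ contains neither $z$ nor $e$.

*Proof.* We use induction over trisums. We also prove that for every 4-cycle there is a 4-cycle vertex-disjoint from it.

First let $H$ be a 3-connected plane brace. By Euler's formula it has at least
$$6+\sum_v(d(v)-3)$$
faces of length four. At most $d(z)+2$ faces contain $z$ or $e$, which proves the first assertion.

Let $C$ be a 4-cycle. If $t$ edge-ends at $V(C)$ lie strictly on one side of $C$, then at most $\max(t,1)$ faces on that side meet $C$. At least one side has $t>0$. So the number of faces meeting $C$ is at most
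$$1+\sum_{v\in C}(d(v)-2)=5+\sum_{v\in C}(d(v)-3).$$
This proves the second assertion.

Now consider a trisum of $G_1,G_2,G_3$ along $C$. By induction each $G_i-V(C)$ contains a 4-cycle $Q_i$. These three cycles are disjoint, with no edges between them. One of them contains neither $z$ nor $e$. No 4-cycle meets all three, because a 4-cycle has no three pairwise nonadjacent vertices. ∎

**Lemma 5.** Let $K$ be a matching covered bipartite graph that has a Pfaffian signing with at most one negative edge. Suppose every vertex, except possibly $z$, has degree at least three. Then there is a shore $Y\not\ni z$ such that contracting $V(K)\setminus Y$ gives the Heawood graph.

*Proof.* Choose a minimal shore $Y\subseteq V(K)-z$ with $|Y|\ge3$. One exists, since $V(K)-z$ qualifies. Contract its complement to a vertex $\omega$.

The result is a brace, since otherwise the side of a nontrivial tight cut that avoids $\omega$ would be a smaller choice of $Y$. It is not $C_4$, since the minority vertices of $Y$ keep their degrees. Each of its 4-cycles is central, so has a negative edge. Hence each 4-cycle contains $\omega$ or the original negative edge. By Lemma 4 the brace is the Heawood graph. ∎

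In this situation we call the ten vertices of $Y$ that are not adjacent to $\omega$ *inner*. Each inner vertex has exactly three neighbours in $K$, all in $Y$.

## 3. Regular graphs

For even $k\ge8$, Lemma 5 recovers the result of [3]. An Eulerian orientation $D$ of a pseudo 2-factor isomorphic $k$-regular graph would make $B(D)$ det-extremal and regular of degree at least four, so it could have no inner vertices.

For odd $k$, we find an almost 6-regular subgraph together with a disjoint matching. We then orient the matching so that the configuration in Lemma 5 cannot occur.

### 3.1 Excluding the Heawood graph

**Lemma 6.** Let $U$ be a nonempty set of distinct vectors over $\mathbb F_2$, each with exactly three ones. Suppose each coordinate is one in at most three of them. Then $\operatorname{rank}U\ge(|U|+1)/2$.

*Proof.* Join two vectors if their supports meet. Rank is additive over components, so assume $U$ is connected. Any set of at most three distinct vectors of odd weight is independent, which settles $|U|\le4$.

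For $|U|\ge5$, repeatedly choose a coordinate used by a remaining vector, and delete all remaining vectors that use it. Each step lowers the rank. The first step deletes at most three vectors. By connectivity, each later step can choose a coordinate also used by an already deleted vector, and so deletes at most two.

Stop when $q\in\{2,3\}$ vectors remain, say after $t$ steps. The rank is at least $t+q$, and
$$|U|\le2t+1+q\le2(t+q)-1.\qquad ∎$$

In a multigraph, loops and pairs of parallel edges count as cycles. Write $c(F)$ for the number of cycles of a 2-factor $F$.

**Proposition 7.** Let $J$ be obtained from a simple graph by adding at most one edge $g$, which may be a loop or a parallel edge. Suppose $J$ contains a matching $M$ and a spanning subgraph $J_0$, edge-disjoint from each other, such that:

* $M$ misses at most one vertex, and contains neither $g$ nor an edge parallel to $g$;
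* either $J_0$ is 6-regular, or it becomes 6-regular on adding one edge $\alpha\beta$, where $\alpha$ is covered by $M$ and possibly $\alpha=\beta$.

Give $g$ either sign and all other edges the sign $+1$. Then $(-1)^{c(F)}\prod_{e\in F}s(e)$ is not constant over the 2-factors $F$ of $J$.

*Proof.* Suppose it is constant. If $J_0$ is 6-regular, ignore all references to $\alpha$ and $\beta$.

*Orienting $J_0$.* Take an Eulerian orientation of $J_0+\alpha\beta$. If $J_0$ contains both $g$ and an edge parallel to it, orient these two as a directed cycle first. Reversing everything if necessary, assume the added edge is directed from $\alpha$ to $\beta$. Then delete it.

The associated bipartite graph $B_0$ is simple. All its degrees are three, except that $\alpha^+$ and $\beta^-$ have degree two. It has a perfect matching, since a cubic bipartite multigraph has three disjoint ones.

*Orienting $M$.* Let $r_v\in\mathbb F_2^{V(J)}$ be the incidence vector of the neighbourhood of $v^+$ in $B_0$. Let $R$ be the set of vertices $v\ne\alpha$ such that $r_v\neq r_w$ for all $w\ne v$. We claim that $M$ can be oriented so that:

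> $(*)$ The vertex $\alpha$ is the tail of an edge of $M$. The vectors $r_v$, for those $v\in R$ that are not tails of edges of $M$, are linearly independent.

Form a family of disjoint subsets of $R$. It consists of the edges of $M$ with both ends in $R$, and at most two singletons: the partner of $\alpha$ in $M$ and the vertex missed by $M$, whenever these lie in $R$.

Any $j\ge1$ members cover at least $2j-2$ vertices. By Lemma 6 their vectors have rank at least $j-\frac12$, hence at least $j$. This is the hypothesis of Rado's theorem on independent transversals, so the family has representatives with independent vectors.

Direct each edge of the family towards its representative. Direct the edge at $\alpha$ away from $\alpha$. Direct every other edge of $M$ towards an end outside $R$. This proves $(*)$.

*Applying Lemma 5.* Let $B\supseteq B_0$ be the bipartite graph of the resulting orientation of $J_0\cup M$. It is simple. By our assumption, $s$ is a Pfaffian signing of $B$ with at most one negative edge.

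Let $K$ be a closed block of $B$, with $p$ rows. Every row of $K$ has degree at least three. Also $K$ contains at least $3p-1$ edges of $B_0$. Hence every column of $K$, with at most one exception $z$, is incident in $K$ with three edges of $B_0$. If there is no exception, choose $z$ arbitrarily.

Lemma 5 gives $Y$ and $\omega$. Since inner vertices have degree three in $K$, we have:

**(a)** The edges of $K$ at an inner column are precisely its three edges in $B_0$.

**(b)** If $v^+$ is an inner row and $v\ne\alpha$, then $v$ is not a tail in $M$.

*Finding a dependence.* View the rows of the Heawood graph as the points of the Fano plane, and the columns as its lines. Choose a line $\ell$ as follows.

* If $\omega$ is a line, let $\ell=\omega$. The four points off $\ell$ are inner, and so are all their neighbours. By (a), none of these points is $\alpha^+$, which is incident in $K$ with an edge coming from $M$.
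* If $\omega$ is a point, let $\ell$ pass through $\omega$, and also through $\alpha^+$ if $\alpha^+\in Y$. The four points off $\ell$ are inner, differ from $\alpha^+$, and each have two inner neighbours.

Let $v_1^+,\dots,v_4^+$ be these four points. By (b), no $v_i$ is a tail in $M$.

Each $v_i$ belongs to $R$. Otherwise another row would be adjacent in $B_0$ to two inner neighbours of $v_i^+$. By (a) that row would lie in $Y$, giving a 4-cycle in the Heawood graph.

Finally, every line of the Fano plane contains zero or two of the points off $\ell$. Hence $r_{v_1}+\dots+r_{v_4}=0$, contradicting $(*)$. ∎

### 3.2 Proof of Theorem 1

Let $k=2m+1\ge7$, and suppose $G$ is $k$-regular and pseudo 2-factor isomorphic. We may assume $G$ is connected. Write $\partial S$ for the set of edges leaving $S$, and $d(S)=|\partial S|$. Note that $d(S)\equiv|S|\pmod2$. We construct a multigraph contradicting Proposition 7.

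We use Edmonds' description of the 2-factor polytope [5], in the form with loops stated in [12, Lemma 4.3]. The weights in Step 1 are also those used in [12].

> Suppose weights $x_e\in[0,1]$ on a multigraph sum to two at each vertex, counting loops twice. Suppose also that
> $$\sum_{e\in\partial T\setminus A}x_e+\sum_{e\in A}(1-x_e)\ge1$$
> for every vertex set $T$ and every $A\subseteq\partial T$ of odd size. Then there is a random 2-factor containing each edge $e$ with probability $x_e$.

**Step 1: a minimal set with small boundary.** If $G$ is bridgeless, put $W=V(G)$. Otherwise let $W$ be minimal with $d(W)=1$. In both cases $G[W]$ is 2-edge-connected. Since $G$ has a 2-factor and no 2-factor uses a bridge, every 2-factor of $G[W]$ extends to one of $G$.

Choose a minimal nonempty $S\subseteq W$ with $d(S)\le k-2$. Then $|S|\ge2$, and
$$d(T)\ge k-1\qquad\text{for }\emptyset\ne T\subsetneq S.\tag{2}$$
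Let $b(v)$ be the number of edges of $\partial S$ at $v\in S$. Applying (2) to $S-v$ gives
$$b(v)\le(d(S)+1)/2.\tag{3}$$

Give every edge of $G[W]$ weight $2/k$. If $d(W)=1$, add a loop of weight $1/k$ at the end of the bridge in $W$. Edmonds' inequality holds for $|A|=1$ because every nonempty cut has at least two edges. It holds for $|A|\ge3$ because $3(1-2/k)\ge1$.

The resulting random 2-factor uses the loop with probability at most $1/k$. It uses an even number of edges of $\partial S$, so it meets $\partial S$ with probability at most $d(S)/k\le1-2/k$. Each edge of $G[W]$ is used with probability $2/k>1/k$. Consequently:

* $G$ has a 2-factor $F_0$ avoiding $\partial S$;
* every edge of $G[W]$ lies in a 2-factor of $G$.

**Step 2: the multigraph $J$.** If $d(S)\le k-4$, put $J=G[S]$. Every 2-factor of $J$ extends to $G$ by the part of $F_0$ outside $S$. So $(-1)^{c(F)}$ is constant on the 2-factors of $J$.

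Suppose instead that $d(S)\ge k-3$. At most one edge of $\partial S$ lies outside $G[W]$. Choose an edge $e\in\partial S$ in $G[W]$, incident with a vertex having $b(v)\ge3$ if there is such a vertex. Let $F_1$ be a 2-factor containing $e$.

Decompose $F_0\triangle F_1$ into closed alternating trails. Follow the trail through $e$ out of $S$ until it first returns, by an edge $f\in F_1$. Take the symmetric difference of this segment with the part of $F_0$ outside $S$. The resulting subgraph $P$ has degree two at every vertex outside $S$, and its only edges meeting $S$ are $e$ and $f$.

Let $J=G[S]+g$, where $g$ joins the ends of $e$ and $f$ in $S$. Let $c_0$ and $c_1$ be the numbers of cycles of $F_0$ and of $P$, respectively, that are disjoint from $S$. A 2-factor $F$ of $J$ gives a 2-factor of $G$ with $c(F)+c_0$ cycles if $g\notin F$, and with $c(F)+c_1$ cycles if $g\in F$. So with $s(g)=(-1)^{c_0+c_1}$, the quantity in Proposition 7 is constant.

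**Step 3: deficiencies.** In either case put $\delta(v)=k-d_J(v)$ and $t=\sum_{v\in S}\delta(v)$. Then
$$0\le\delta(v)\le b(v),\qquad t\le k-4,\qquad t\equiv|S|\pmod 2.$$

If $t\ge3$, at least two vertices have positive deficiency. Indeed, suppose $\delta(v)=t$. If $J=G[S]$, this contradicts (3). Otherwise (3) gives $t\le b(v)\le(t+3)/2$, so $t=b(v)=3$ and $d(S)=5$. But then $e$ was chosen at $v$, so $\delta(v)\le2$, a contradiction.

If $|S|$ is odd, let $u$ be a vertex of smallest positive deficiency. By the previous paragraph,
$$\delta(u)-1\le t-\delta(u).\tag{4}$$

**Step 4: the matching $M$.** Let $G'$ be $G[S]$ with the edge parallel to $g$ deleted, if there is one. We show that $G'$ has a perfect matching if $|S|$ is even, and that $G'-u$ has one if $|S|$ is odd.

Let $U\subseteq S$, with $u\in U$ in the odd case. Let $o$ be the number of odd components of $G'-U$. Each such component $T$ is a proper subset of $S$, so $d(T)\ge k$ by (2) and parity. The edges leaving these components go to $U$, belong to $\partial S$, or are the deleted edge. Thus
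$$ko\le k|U|+d(S)-2\sum_{v\in U}b(v)+2.$$

In the even case $d(S)\le k-3$. In the odd case $d(S)\le k-2$ and $b(u)\ge1$. Either way $o\le|U|$. In the odd case parity improves this to $o\le|U|-1$. Tutte's 1-factor theorem now gives the required matching $M$.

**Step 5: the subgraph $J_0$.** In $J-M$, the degree of each vertex $v$ falls short of $2m$ by $\delta(v)$, except that $u$ falls short by $\delta(u)-1$. The total shortfall is even and at most $2m-4$.

Add at most $m-2$ dummy edges, with loops allowed, to make $J-M$ into a $2m$-regular multigraph. By (4), we can avoid dummy loops at $u$. Petersen's theorem splits this multigraph into $m$ 2-factors.

The three factors with fewest dummy edges contain at most one dummy edge in total. Otherwise each of the remaining $m-3$ factors would contain one, giving at least $m-1$ altogether.

Let $J_0$ be the union of these three factors, with the dummy edge removed if there is one. That edge has an end $\alpha\neq u$, and $\alpha$ is covered by $M$. Now $J$, $M$ and $J_0$ contradict Proposition 7. ∎

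## 4. The logarithmic upper bounds

**Proposition 8.** Let $B$ be a det-extremal bipartite graph with at most $n$ rows, where $n\ge2$, and put $L=\log n$. Let $\Delta\ge1$, and call a column *light* if its degree is at most $\Delta$. Then some row has

* degree at most $\frac12L+\sqrt L+129$, and
* at most $128+3\lceil\log(12\Delta L)\rceil$ light neighbours.

The proof takes a random walk down a tight cut decomposition. Each $C_4$ brace passed uses one random bit, but only about half of these braces can contribute a neighbour to the final row.

*Proof.* Passing to a closed block, assume $B$ is matching covered. We may also assume every row has degree greater than 128.

**The decomposition tree.** Choose a minimal shore $U$ that has at least three vertices and has more columns than rows. The complement of a single row is such a shore.

Call a shore properly contained in $U$ a *cell* if it has more rows than columns. Single rows of $U$ are cells. By minimality, every shore properly contained in $U$ with at least three vertices is a cell. All neighbours of a column in a cell lie in that cell.

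Build a rooted tree, starting at $U$. At a node $Y$ with $|Y|\ge3$, contract the complement of $Y$ to a vertex $\omega_Y$. While the graph is not a brace, contract a nontrivial shore avoiding $\omega_Y$. Each such shore lifts to a cell.

We end with a Pfaffian brace $H_Y$. Apart from $\omega_Y$, its columns are columns of $B$ and its rows are disjoint cells. These cells are the *children* of $Y$. The vertex $\omega_U$ is a row, and every other $\omega_Y$ is a column. The leaves of the tree are the rows in $U$.

A child of $Y$ is *attached* if it is adjacent to $\omega_Y$ in $H_Y$. Equivalently, one of its rows has a neighbour outside $Y$. A child is a *start* if it is not attached and has degree at most 128 in $H_Y$.

No child of $U$ is attached. By (1), at least two rows of $H_U$ have degree at most three, so starts exist. Choose a start $Y_0$ with no start below it. The rows of $Y_0$ have at most 128 neighbours outside $Y_0$ in total.

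Every non-leaf node $Y$ at or below $Y_0$ has one of two types.

*Type 1: $H_Y=C_4$.* Then $Y$ consists of one column $x_Y$ and two children. Both children are attached and adjacent to $x_Y$.

*Type 2: $H_Y$ has $p\ge3$ rows.* Its minimum degree is at least three. By (1), the degree of $\omega_Y$ is at most $4p-4-3(p-1)=p-1$, so some child is not attached. That child is not a start, so its degree exceeds 128, and hence $p>128$.

By (1) again, more than half of the children have degree at most four. These are attached, since they are not starts. Designate 64 of them.

**The walk.** Start at $Y_0$. At a type 1 node, move to a uniformly random child. At a type 2 node, move to a uniformly random designated child. The walk ends at a row $a$. Let $\sigma$ and $\tau$ be the numbers of steps of types 1 and 2.

A step from $Y$ to $Y'$ *introduces* the columns other than $\omega_Y$ that are adjacent to $Y'$ in $H_Y$. A type 1 step introduces one column, and a type 2 step at most three. Every neighbour $x$ of $a$ in $Y_0$ is introduced, namely at the last node of the walk that contains $x$.

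**Labels for type 1 steps.** The cell $Y_0$ has more rows than columns. So there is a nonzero real vector $\lambda$ on its rows with
$$\sum_{r\in N(x)}\lambda(r)=0\qquad\text{for every column }x\in Y_0.\tag{5}$$

*Claim.* Let $Y\subseteq Y_0$ be a cell on which $\lambda$ is not identically zero. Let $x$ be a column outside $Y$ with a neighbour in $Y$. Then $\lambda$ is nonzero and of constant sign on $N(x)\cap Y$.

A perfect matching of $B$ containing an edge from $x$ to $Y$ matches $Y\cup\{x\}$ to itself. Hence $B[Y\cup\{x\}]$ is central and det-extremal, and each of its edges at $x$ lies in one of its perfect matchings.

Consider its square incidence matrix. For $r\in N(x)\cap Y$, the cofactor of the entry $(r,x)$ is the signed count of perfect matchings containing $rx$. These cofactors are therefore nonzero and have a common sign.

It follows that the incidence matrix of $B[Y]$ has full column rank. Its left kernel is one-dimensional, and is spanned by the vector of cofactors of column $x$. By (5), $\lambda|_Y$ lies in this kernel. This proves the claim.

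An attached child contains a row with a neighbour outside its parent. So by the claim and induction, $\lambda$ is not identically zero on any node that the walk can reach.

At a reachable type 1 node $Y$, the claim gives each child a sign: the sign of $\lambda$ on the neighbours of $x_Y$ in that child. By (5), the two signs are opposite. Label the step by the sign of the chosen child. Given the past, the label is uniform on $\{\pm1\}$. The final row $a$ can be adjacent to $x_Y$ only if this label equals the sign of $\lambda(a)$.

Let $Z$ be the sum of all the labels. Then
$$d(a)\le128+3\tau+\frac{\sigma+|Z|}2=128+\frac{\sigma+6\tau}2+\frac{|Z|}2.\tag{6}$$

**Three estimates.** Each possible final row is reached with probability exactly $2^{-(\sigma+6\tau)}$, and there are at most $n$ of them. Hence
$$\Pr(\sigma+6\tau>L+2)\le\tfrac14 .$$

Also $\mathbb E(\sigma+6\tau)$ is the entropy of $a$, so it is at most $L$. The labels are martingale differences, so $\mathbb EZ^2=\mathbb E\sigma\le L$. Hence
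$$\Pr\big(|Z|>2\sqrt L\big)\le\tfrac14 .$$

Finally put $h=\lceil\log(12\Delta L)\rceil$. Call a step *bad* if it introduces a light neighbour of $a$ and at least $h$ further steps follow it. Condition on the walk up to and including a given step. The light columns it introduces have at most $3\Delta$ neighbours in total. Each of these is reached after $h$ or more further steps with probability at most $2^{-h}$. The expected number of steps is at most $L$, so
$$\Pr(\text{some step is bad})\le3\Delta L\,2^{-h}\le\tfrac14 .$$

Some outcome avoids all three events. For that outcome, (6) gives the degree bound. All light neighbours of $a$ in $Y_0$ are introduced in the last $h$ steps, so there are at most $3h$ of them. ∎

### Proof of Theorem 2

For part 2, apply Proposition 8 to $B(D)$.

For part 1, first add a loop at every vertex. Every directed 2-factor then consists of odd cycles, so it has sign $+1$. The associated bipartite graph is det-extremal, and its row degrees are the original out-degrees plus one. Apply Proposition 8.

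For part 3, we may assume $n$ is large. Fix a 2-factor $F$ of $G$ and orient its cycles. Call a vertex *low* if its degree is at most $L^2$, and *high* otherwise. Orient $G-E(F)$ as follows.

* Within each of the two classes, give every vertex at least half of its edges, rounded down, as out-edges. Euler tours provide such an orientation.
* Among the edges between the classes, choose a set containing $\lfloor q/L\rfloor$ or $\lceil q/L\rceil$ edges at each vertex that has $q$ such edges. This set exists because bipartite incidence matrices are totally unimodular. Direct the chosen edges from high to low, and the rest from low to high.

The resulting orientation $D$ has a directed 2-factor, and all its directed 2-factors are 2-factors of $G$. So $B(D)$ is det-extremal. Apply Proposition 8 with $\Delta=L^2$, and let $v^+$ be the row obtained.

Every high vertex has out-degree at least $(L^2-2)/L-2\ge L-3$. For large $n$ this exceeds $\frac12L+\sqrt L+129$, so $v$ is low.

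Suppose $v$ has $\ell$ low neighbours and $q$ high neighbours in $G-E(F)$. Low vertices give light columns, so $\lfloor\ell/2\rfloor=O(\log L)$. Also
$$q-\lceil q/L\rceil\le\tfrac12L+\sqrt L+129,$$
so $q\le\frac12L+\sqrt L+O(1)$. Therefore
$$d_G(v)=2+\ell+q\le\tfrac12L+\sqrt L+O(\log L).\qquad ∎$$

## 5. The construction

We use a recursive construction in the spirit of Thomassen's [13]. The additional requirement here is that the bipartite graph itself must have a 2-factor.

Consider rooted binary trees in which every internal node has a *red subtree* and a *blue subtree*, and every leaf is coloured red or blue. Write $[X,Y]$ for the tree with red subtree $X$ and blue subtree $Y$. Write $\mathsf r$ and $\mathsf b$ for single red and blue leaves.

The bipartite graph $\Gamma(T)$ has the leaves of $T$ as rows and the internal nodes as columns. A red leaf is adjacent to each node in whose red subtree it lies, and likewise for blue. Obtain $\Gamma^*(T)$ by adding one column $*$ adjacent to all red leaves. This graph has equally many rows and columns.

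**Lemma 9.** All perfect matchings of $\Gamma^*(T)$ have the same sign.

*Proof.* Regard $*$ as a node above the root, with red subtree $T$. Let $A$ be any real matrix whose entry $(a,x)$ is

* positive if $a$ is adjacent to $x$;
* negative if $x$ is an ancestor of $a$ not adjacent to it;
* zero otherwise.

We show that $A$ is nonsingular. Given $y\ne0$, choose a node $x$ with $y_x\ne0$ such that $y$ vanishes on all its proper ancestors. Replacing $y$ by $-y$ if necessary, assume $y_x>0$. Descend from $x$, entering the red subtree of a node $w$ if $y_w\ge0$ and the blue subtree otherwise. Let $a$ be the leaf reached.

The terms $A_{aw}y_w$ are all nonnegative if $a$ is red, and all nonpositive if $a$ is blue. The term with $w=x$ is nonzero. So $Ay\ne0$.

By continuity, $\det A$ has the same sign for all matrices with this sign pattern. Any nonzero term in the expansion of the determinant can be made dominant, so all nonzero terms have the same sign. The perfect matchings of $\Gamma^*(T)$ are the terms that use only positive entries. ∎

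### Proof of Theorem 3

A *near-factor* of $T$ is a spanning subgraph of $\Gamma(T)$ in which two distinct leaves, its *ends*, have degree one and all other vertices have degree two. Near-factors of $X$ and $Y$ combine into one of $[X,Y]$ by either of two rules.

**(A)** Join the root to a red end of $X$ and a blue end of $Y$.

**(B)** Join the root to two red ends of $X$.

In rule (A), a single leaf may be used as a tree both of whose ends are that leaf.

Define
$$T(1,1)=[\mathsf r,\mathsf b],$$
$$T(1,j)=\big[\,[\mathsf r,T(1,j-1)],\;T(1,j-1)\,\big]\qquad(j\ge2),$$
$$T(i,j)=[\,T(i-1,j),\;T(i,j-1)\,]\qquad(i,j\ge2).$$
Obtain $T(i,1)$ from $T(1,i)$ by exchanging the two colours throughout. By induction:

* In $\Gamma(T(i,j))$, red leaves have degree at least $i$ and blue leaves have degree at least $j$.
* The tree $T(i,j)$ has at most $3\cdot2^{i+j-2}-1$ leaves.
* It has a near-factor with one end of each colour. For $T(1,j)$ with $j\ge2$, use (A) at the inner node and then (B) at the root. For $T(1,1)$ and for $i,j\ge2$, use (A).

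Now put $U_0=\mathsf r$ and $U_i=[U_{i-1},T(i,d)]$ for $1\le i\le d$. In $\Gamma(U_i)$, red leaves have degree at least $i$ and blue leaves have degree at least $d$. By (A), $U_i$ has a near-factor with two red ends for every $i\ge1$.

Joining the two ends to $*$ gives a 2-factor of $\Gamma^*(U_d)$. This graph is det-extremal by Lemma 9, and all its rows have degree at least $d$. Its number $N$ of rows satisfies
$$d\le N\le1+\sum_{i=1}^d\big(3\cdot2^{i+d-2}-1\big)\le\tfrac32\cdot4^d.$$

Let $A$ be its $N\times N$ incidence matrix, and let $\mathbf 1$ be the all-ones matrix of the same size. Let $Q$ be the bipartite graph with incidence matrix
$$\begin{pmatrix}A&0\\ \mathbf 1&A^{\mathsf T}\end{pmatrix}.$$
Then $Q$ has $4N\le6\cdot4^d$ vertices, minimum degree at least $d$, and a 2-factor. The matrix is block triangular, so $Q$ is det-extremal.

Every cycle in a 2-factor of $Q$ is central, and therefore has length $2$ modulo $4$. So the number of cycles in any 2-factor is congruent to $|V(Q)|/2$ modulo 2. Thus $Q$ is pseudo 2-factor isomorphic, and indeed strongly so in the sense of [3].

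For the oriented graph, take three sets $V_0,V_1,V_2$ of size $2N$. Place arcs from $V_i$ to $V_{i+1}$, with indices modulo 3, according to the incidence matrix of $Q$. The resulting oriented graph $D$ has $6N\le9\cdot4^d$ vertices, and all its in- and out-degrees are at least $d$. The graph $B(D)$ consists of three disjoint copies of $Q$, so it is det-extremal. Hence $D$ is pseudo 2-factor isomorphic. ∎
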